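\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=2.5cm,bottom=3.5cm,left=3cm,right=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{The}{Theorem}
\newtheorem{Lem}{Lemma}
\def\E{\mathbb{E}}
\def\N{\mathbb{N}}
\def\P{\mathbb{P}}
\def\Z{\mathbb{Z}}

\begin{document}

\title{A Short Proof of Transience and Positive Speed for the Noncritical Random Walk in a Site-Based Feedback Environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-10mm}
\begin{abstract}
In the site-based feedback random walk on $\Z$, each site has one of two biases, and changes its bias after a long enough run of departures in one direction. Pinsky and Travers found an explicit function $\alpha$ of the parameters such that, whatever the initial environment, the walk tends to $+\infty$ if $\alpha>1/2$ and to $-\infty$ if $\alpha<1/2$. We give an elementary proof of this cutoff from a Chernoff bound at one site and a deterministic counting lemma. It uses no branching-like process and no zero-one law, and it never conditions on the past of the walk. The same two lemmas, with the ergodic theorem, also give their theorem on the speed.
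\end{abstract}

\section{Introduction and Statement of Results}
\label{sec:Intro}

This paper concerns the site-based feedback random walk of Pinsky and Travers \cite{PT}, a nearest neighbor walk $(X_n)_{n\geq 0}$ on $\Z$ with parameters $p,q\in(0,1)$ and $R,L\in\N$. Informally, every site has a mode, $p$ or $q$, which is its current probability of sending the walker to the right. A site in mode $q$ changes mode once it has sent the walker right $R$ times in a row, and a site in mode $p$ does so once it has sent the walker left $L$ times in a row.

The precise rules are these.
\begin{itemize}
\item Each site holds a \emph{configuration} from the set
\[
\Lambda=\{(p,i):0\leq i<L\}\cup\{(q,i):0\leq i<R\},
\]
where the two modes are kept as distinct labels even if $p=q$. The configurations at time $0$ form the \emph{initial environment} $\omega\in\Lambda^{\Z}$, and $X_0=0$.
\item The walk leaves a site in configuration $(r,i)$ to the right with probability $r$, and to the left otherwise. Only the site just left is updated.
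\item A right jump turns $(q,i)$ into $(q,i+1)$ if $i<R-1$, and turns every other configuration into $(p,0)$.
\item A left jump turns $(p,i)$ into $(p,i+1)$ if $i<L-1$, and turns every other configuration into $(q,0)$.
\end{itemize}

The model is a relative of the cookie random walks surveyed in \cite{KZ}. The usual tool for such walks is a branching-like Markov chain which counts the crossings of successive edges during an excursion. In \cite{PT} this chain is shown to survive with probability bounded below uniformly in $\omega$. A result of Amir, Berger and Orenshtein \cite{ABO} converts survival into escape of the walk, and the escape bound is then applied at a sequence of stopping times to obtain transience. The treatment of the speed needs, in addition, covariance estimates for the local times and a strong law for dependent variables.

Analogous noncritical results are known for two neighboring models. Kozma, Orenshtein and Shinkar \cite{KOS} prove transience for periodic cookies, using the branching-like chain and the zero-one law of \cite{ABO}. Kosygina and Peterson \cite{KP} prove transience, positive speed and a central limit theorem for Markovian cookie stacks, by comparison with critical branching-like chains. In both works the stacks at different sites have the same law, whereas here $\omega$ is arbitrary.

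Our purpose is to give a more direct proof of the cutoff theorem of \cite{PT}. Write $\P_\omega$ for the law of the walk, $\E_\omega$ for the corresponding expectation, and $N_x=|\{n\geq0:X_n=x\}|$. Set
\begin{equation}
\label{eq:alpha}
w_p=\frac{(1-p)^{-L}-1}{p},\qquad w_q=\frac{q^{-R}-1}{1-q},\qquad
\alpha=\frac{p\,w_p+q\,w_q}{w_p+w_q}.
\end{equation}
Multiplying the numerator and denominator by $p(1-q)(1-p)^Lq^R$ gives the form used in \cite{PT},
\[
\alpha=\frac{p\,(1-q)q^R(1-(1-p)^L)+q\,p(1-p)^L(1-q^R)}{(1-q)q^R(1-(1-p)^L)+p(1-p)^L(1-q^R)}.
\]

\begin{The}[{\cite[Theorem 1]{PT}}]
\label{thm:cutoff}
Let $\omega$ be any initial environment. Then, $\P_\omega$ a.s., $X_n\to+\infty$ if $\alpha>1/2$, and $X_n\to-\infty$ if $\alpha<1/2$.
\end{The}

With little further work the method also yields the second theorem of \cite{PT}.

\begin{The}[{\cite[Theorem 2]{PT}}]
\label{thm:speed}
Suppose that $\alpha\neq1/2$.
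\begin{itemize}
\item[(i)] There is a constant $\beta>0$, depending only on $p,q,R,L$, such that $\liminf_{n\to\infty}|X_n|/n\geq\beta$ holds $\P_\omega$ a.s.\ for every $\omega$.
\item[(ii)] Let $m\geq0$ be an integer. Suppose that $\omega$ is constant on the half-line $x\geq m$ if $\alpha>1/2$, or on the half-line $x\leq-m$ if $\alpha<1/2$. Then $\E_\omega(N_x)$ takes a single finite value $\gamma$ on that half-line, and $|X_n|/n\to1/\gamma$, $\P_\omega$ a.s.
\end{itemize}
\end{The}

The idea, for $\alpha>1/2$, is the following. Draw in advance the list of jumps that each site will prescribe. Call $z$ a \emph{barrier} if right jumps are in a strict majority among the first $2$ entries at $z$, the first $4$ entries at $z+1$, the first $6$ entries at $z+2$, and so on, whatever the initial configurations of these sites. A counting argument shows that the walk never jumps left from a barrier, and visits each site beyond it finitely often. The conditions defining a barrier are independent and their failure probabilities are summable. It follows that there is a.s.\ a barrier to the left of the origin, and this proves Theorem \ref{thm:cutoff}.

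Several ingredients are borrowed. The single site chain, its stationary law and the interpretation of $\alpha$ come from \cite{PT}. The closest earlier argument is the proof of Lemma 5 there, which also turns exponential estimates into a positive infinite product. Driving a walk by lists of instructions is standard \cite{DF,HS,ABO}, and common uniform variables for different environments appear in \cite[Section 2.3]{PT}. Our counting lemma is a form of the least action principle for sandpiles and abelian networks \cite{FLP,BL}. Applying the ergodic theorem to sites from which the walk never steps back is an idea used in \cite{ABO}. No result of these papers is assumed below.

The saving comes from two features of barriers. They control the whole trajectory rather than one excursion, so the walk never has to be restarted. Also, their definition does not mention $\omega$, so they form a translation invariant random set, however irregular $\omega$ may be.

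\medskip
\noindent\textbf{Remark.} For $\alpha>1/2$ the proofs give slightly more than is stated. Under the coupling constructed below, the conclusions of Theorem \ref{thm:cutoff} and Theorem \ref{thm:speed}(i) hold for all initial environments simultaneously, outside a single null set. We do not consider the critical case $\alpha=1/2$, or the explicit speed formulas of \cite{PT} for $R=1$ and $L=1$.
\medskip

Section \ref{sec:Prelim} contains the coupling and the two lemmas. The theorems are deduced from them in Section \ref{sec:Noncritical}.

\section{Preliminaries}
\label{sec:Prelim}

The reflected walk $(-X_n)$ is a site-based feedback random walk with parameters $(1-q,1-p,L,R)$ in place of $(p,q,R,L)$. This substitution exchanges $w_p$ and $w_q$, and so replaces $\alpha$ by $1-\alpha$. We may therefore assume from now on that $\alpha>1/2$.

\subsection{The Single Site Markov Chains}

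Let $U^x_k$, for $x\in\Z$ and $k\geq1$, be independent uniform variables on $[0,1]$ under a measure $\P$, and write $U^x=(U^x_k)_{k\geq1}$. For each site $x$ and \emph{each} $\lambda\in\Lambda$, define configurations $Y^{x,\lambda}_k$ and jumps $J^{x,\lambda}_k$ recursively, starting from $Y^{x,\lambda}_1=\lambda$. If $Y^{x,\lambda}_k=(r,i)$, put $J^{x,\lambda}_k=1$ when $U^x_k\leq r$ and $J^{x,\lambda}_k=-1$ otherwise, and let $Y^{x,\lambda}_{k+1}$ be the result of updating $(r,i)$ by this jump. Set
\[
S^{x,\lambda}_n=J^{x,\lambda}_1+\dots+J^{x,\lambda}_n .
\]

\noindent\emph{Coupling to the Random Walk.}
Given $\omega$, let the walk start at $0$ and make the jump $J^{x,\omega(x)}_k$ on its $k$-th visit to $x$. Each step uses a fresh uniform variable and the current configuration of the site, so this walk has law $\P_\omega$. We work with this construction throughout.

\medskip
\noindent\emph{Stationary Distribution.}
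The sequence $(Y^{x,\lambda}_k)_{k\geq1}$ is a Markov chain on $\Lambda$. It is irreducible: from any state, $R$ right jumps lead to $(p,0)$, and from there $L$ left jumps followed by $R$ right jumps pass through every state. Consider the weights
\[
w(p,i)=(1-p)^{i-L},\qquad w(q,i)=q^{i-R},
\]
whose totals over the two modes are $w_p$ and $w_q$. They are invariant for the chain. Indeed, for $i\geq1$ the balance equations read $w(p,i)=(1-p)\,w(p,i-1)$ and $w(q,i)=q\,w(q,i-1)$, and the remaining two are
\begin{align*}
p\,w_p+q\,w(q,R-1)&=\big((1-p)^{-L}-1\big)+1=w(p,0),\\
(1-q)\,w_q+(1-p)\,w(p,L-1)&=\big(q^{-R}-1\big)+1=w(q,0).
\end{align*}
By \eqref{eq:alpha}, $\alpha$ is thus the stationary probability of a right jump. The time averaged distributions of a finite irreducible chain converge to its stationary distribution, so
\begin{equation}
\label{eq:drift}
\lim_{n\to\infty}\frac1n\,\E\big(S^{x,\lambda}_n\big)=2\alpha-1>0\qquad\text{for every }\lambda\in\Lambda.
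\end{equation}

\subsection{Basic Lemmas}

For positive integers $k$ and $a$ we make the following definitions, none of which involves $\omega$.
\begin{itemize}
\item A site $x$ is \emph{$k$-good} if $S^{x,\lambda}_{2k}>0$ for all $\lambda\in\Lambda$. This event depends only on $U^x$. The probability that it fails is the same for all $x$, and is denoted by $\epsilon_k$.
\item A site $x$ is an \emph{$a$-barrier} if $x+j$ is $(a+j)$-good for every $j\geq0$. A $1$-barrier is simply called a \emph{barrier}.
\end{itemize}
Only $a=1$ is needed for Theorem \ref{thm:cutoff}.

\begin{Lem}
\label{lem:good}
The numbers $\epsilon_k$ are less than $1$ and decay exponentially. Hence each site is a barrier with probability
\[
\delta=\prod_{k\geq1}(1-\epsilon_k)>0 .
\]
\end{Lem}

\begin{proof}
Fix a site and drop it from the notation. If $U_1,\dots,U_{2k}$ are all at most $\min\{p,q\}$, then $S^\lambda_{2k}=2k$ for every $\lambda$. Thus $\epsilon_k<1$.

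By \eqref{eq:drift} there is an integer $b$ with $\E(S^\lambda_b)>0$ for all $\lambda$. Each of the finitely many functions $t\mapsto\E\exp(-tS^\lambda_b)$ then has value $1$ and negative derivative at $t=0$. So we can fix $t>0$ with
\[
\theta=\max_{\lambda}\E\exp(-tS^\lambda_b)<1 .
\]
Given $U_1,\dots,U_n$, the increment $S^\lambda_{n+b}-S^\lambda_n$ has the law of $S^{\lambda'}_b$, where $\lambda'=Y^\lambda_{n+1}$. Therefore $\E\exp(-tS^\lambda_{n+b})\leq\theta\,\E\exp(-tS^\lambda_n)$. Since $S^\lambda_n\geq-b$ for $0\leq n<b$, we get
\[
\epsilon_k\leq\sum_{\lambda\in\Lambda}\E\exp(-tS^\lambda_{2k})\leq|\Lambda|\,e^{tb}\,\theta^{\lfloor 2k/b\rfloor}.
\]
The formula for $\delta$ follows from the independence of the $U^x$. The product is positive because its factors are positive and $\sum_k\epsilon_k<\infty$.
\end{proof}

The second lemma is deterministic. Let $\ell_x$ be the total number of left jumps that the walk makes from $x$.

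\begin{Lem}
\label{lem:barrier}
If $x$ is an $a$-barrier then, for every $\omega$ and every $j\geq0$,
\[
\ell_{x+j}<a+j\qquad\text{and}\qquad N_{x+j}\leq2(a+j).
\]
\end{Lem}

\begin{proof}
Suppose that the first bound fails for some $j$, and consider the earliest step which, for some $j\geq0$, is the $(a+j)$-th left jump from $x+j$. Write $y=x+j$ and $k=a+j$. As this step is the earliest, the walk has so far made at most $k$ left jumps from $y+1$. It is now at $y$, so each of its previous right jumps from $y$ has been followed by its own return from $y+1$. Hence it has made at most $k$ right jumps from $y$.

The $k$-th left jump from $y$ is therefore among the first $2k$ jumps prescribed at $y$. This gives $S^{y,\omega(y)}_{2k}\leq0$, which is impossible because $y$ is $k$-good. The first bound is proved.

Now let $j\geq0$ be arbitrary, again with $y=x+j$ and $k=a+j$. Crossings of an edge alternate in direction, so there are at most $\ell_{y+1}+1$ right jumps from $y$. Thus $N_y\leq\ell_y+\ell_{y+1}+1\leq(k-1)+k+1=2k$.
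\end{proof}

\section{The Noncritical Case}
\label{sec:Noncritical}

\subsection{Proof of Theorem \ref{thm:cutoff}}

\begin{proof}
We search for a barrier by repeated trials, the first starting at $0$. A trial starting at $s$ checks in turn whether $s$ is $1$-good, whether $s+1$ is $2$-good, and so on. It ends at the first site that fails its check, and the next trial starts one site further right. A trial goes on forever exactly when it starts at a barrier.

The event that the $i$-th trial starts at $s$ depends only on $(U^x)_{x<s}$, and so is independent of the event that $s$ is a barrier. By Lemma \ref{lem:good}, the first $i$ trials therefore all end with probability $(1-\delta)^i$. Hence there is a.s.\ a barrier in $[0,\infty)$. By translation invariance,
\[
\P\big(\text{there is a barrier in }[-M,0]\big)=\P\big(\text{there is a barrier in }[0,M]\big)\longrightarrow1\qquad\text{as }M\to\infty .
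\]

So there is a.s.\ a barrier $z\leq0$. By Lemma \ref{lem:barrier} the walk never jumps left from $z$, and thus stays in $[z,\infty)$. By the same lemma it visits each site of $[z,\infty)$ finitely often. Therefore $X_n\to+\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:speed}}

We use Birkhoff's ergodic theorem for the i.i.d.\ sequence $(U^x)$, in the following form. If $f$ is measurable and $\xi_x=f(U^x,U^{x+1},\dots)$ is integrable, then $\frac1n\sum_{x=0}^{n-1}\xi_x\to\E(\xi_0)$ a.s.

Taking $\xi_x$ to be the indicator that $x$ is a barrier, we find that the positive barriers $z_1<z_2<\cdots$ a.s.\ satisfy $i/z_i\to\delta$, and hence
\begin{equation}
\label{eq:ratio}
z_{i+1}/z_i\to1 .
\end{equation}
Let $\tau_i$ be the time of the first visit to $z_i$, which is a.s.\ finite by Theorem \ref{thm:cutoff}. The walk is to the left of $z_i$ at all times before $\tau_i$ and, by Lemma \ref{lem:barrier}, at no other time. Consequently
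\begin{equation}
\label{eq:sandwich}
\tau_i=\sum_{x<z_i}N_x,\qquad\text{and}\qquad
\frac{z_i}{\tau_{i+1}}\leq\frac{X_n}{n}\leq\frac{z_{i+1}}{\tau_i}\quad\text{for }\tau_i\leq n<\tau_{i+1}.
\end{equation}
Theorem \ref{thm:cutoff} also shows that the sites to the left of any fixed point receive finitely many visits in total. They may therefore be ignored in the asymptotics of $\tau_i/z_i$.

\begin{proof}[Proof of (i)]
Let $A_x$ be the least $a$ for which $x$ is an $a$-barrier, with $A_x=\infty$ if there is none. A union bound gives $\P(A_0>a)\leq\sum_{k\geq a}\epsilon_k$ for $a\geq1$. So, by Lemma \ref{lem:good},
\[
\E(A_0)\leq1+\sum_{k\geq1}k\,\epsilon_k<\infty .
\]
Lemma \ref{lem:barrier} gives $N_x\leq2A_x$. Applying the ergodic theorem to $(A_x)$, we obtain $\limsup_i\tau_i/z_i\leq2\E(A_0)$ a.s. By \eqref{eq:ratio} and \eqref{eq:sandwich}, the claim holds with $\beta=1/(2\E(A_0))$.
\end{proof}

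\begin{proof}[Proof of (ii)]
Suppose that $\omega(x)=\lambda$ for all $x\geq m$. Fix $x\geq m$, and consider an auxiliary walk on $[x,\infty)$ which starts at $x$ and follows the lists $(J^{y,\lambda}_k)_{k\geq1}$, $y\geq x$, except that on reading a left jump at $x$ it stays at $x$. The number of time units it spends at $x$ equals $f(U^x,U^{x+1},\dots)$, for a measurable function $f$ that does not depend on $x$.

The original walk starts at $0\leq x$ and a.s.\ tends to $+\infty$. So it first enters $[x,\infty)$ at $x$, and it comes back to $x$ after every left jump from $x$. Deleting the times it spends to the left of $x$ therefore leaves exactly the auxiliary walk. Thus, a.s.,
\[
N_x=f(U^x,U^{x+1},\dots)\qquad\text{for all }x\geq m .
\]
It follows that $\E_\omega(N_x)$ has a common value $\gamma$ for $x\geq m$, and $1\leq\gamma\leq2\E(A_0)<\infty$. The ergodic theorem now gives $\tau_i/z_i\to\gamma$ a.s. By \eqref{eq:ratio} and \eqref{eq:sandwich}, $X_n/n\to1/\gamma$ a.s.
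\end{proof}

\begin{thebibliography}{9}

\bibitem{ABO}
G.~Amir, N.~Berger and T.~Orenshtein, Zero-one law for directional transience of one dimensional excited random walks, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{52} (2016). arXiv:1304.7287.

\bibitem{BL}
B.~Bond and L.~Levine, Abelian networks I. Foundations and examples, \emph{SIAM J. Discrete Math.} \textbf{30} (2016). arXiv:1309.3445.

\bibitem{DF}
P.~Diaconis and W.~Fulton, A growth model, a game, an algebra, Lagrange inversion, and characteristic classes, \emph{Rend. Sem. Mat. Univ. Politec. Torino} \textbf{49} (1991).

\bibitem{FLP}
A.~Fey, L.~Levine and Y.~Peres, Growth rates and explosions in sandpiles, \emph{J. Stat. Phys.} \textbf{138} (2010). arXiv:0901.3805.

\bibitem{HS}
M.~Holmes and T.~S.~Salisbury, A combinatorial result with applications to self-interacting random walks, \emph{J. Combin. Theory Ser. A} \textbf{119} (2012). arXiv:1105.5157.

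\bibitem{KP}
E.~Kosygina and J.~Peterson, Excited random walks with Markovian cookie stacks, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{53} (2017). arXiv:1504.06280.

\bibitem{KZ}
E.~Kosygina and M.~P.~W.~Zerner, Excited random walks: results, methods, open problems, \emph{Bull. Inst. Math. Acad. Sin. (N.S.)} \textbf{8} (2013). arXiv:1204.1895.

\bibitem{KOS}
G.~Kozma, T.~Orenshtein and I.~Shinkar, Excited random walk with periodic cookies, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{52} (2016). arXiv:1311.7439.

\bibitem{PT}
R.~G.~Pinsky and N.~F.~Travers, Transience, recurrence and the speed of a random walk in a site-based feedback environment, \emph{Probab. Theory Related Fields} \textbf{167} (2017), 917--978. Numbered references are to arXiv:1410.8508.

\end{thebibliography}

\end{document}
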